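# Minimal bounded index subgroups for $n$-dependent theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a type definable group $G$ in a 2-dependent theory $T$ and any sets $A\subseteq B$, the index of $G^{00}_B$ in $G^{00}_A$ is at most $2^{|T|+|B\setminus A|}$. The same holds for $G^0$ and $G^\infty$. For $n$-dependent $T$ we prove the corresponding statement on $n-1$ tuples, with the best possible bounds, under a hypothesis weaker than generic position. For $n\ge3$ the hypothesis cannot be omitted.

## §0 Introduction

Let $T$ be a complete first order theory with monster model $\mathfrak C$. "Small" and "bounded" refer to the saturation of $\mathfrak C$, and all parameter sets are small. Let $G$ be a group type definable over $A_*$. For $A\supseteq A_*$ there are three normal subgroups $G^\infty_A\subseteq G^{00}_A\subseteq G^0_A$. They are the smallest $A$-invariant subgroup of bounded index, the smallest subgroup of bounded index type definable over $A$, and the intersection of the relatively $A$-definable subgroups of finite index.

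A formula $\varphi(x;y_1,\dots,y_n)$ is *$n$-dependent* if there are no tuples $d_{l,j}$ ($1\le l\le n$, $j<\omega$) such that every subset of $\omega^n$ has the form $\{\eta:\ \models\varphi(g;d_{1,\eta_1},\dots,d_{n,\eta_n})\}$. The theory is $n$-dependent if all its formulas are. So 1-dependent means dependent.

For dependent $T$, the group $G^0_A$ does not depend on $A$, by Baldwin and Saxl [BaSx76]. Shelah [Sh 876] proved this for $G^{00}_A$, removing an assumption on measures from the first version of [HPP08]. The bounds he gives for the index are $2^{|T|^{\aleph_0}}$ and $2^{|T|+|A_*|}$. A related chain condition, with $|T|^+$, is in Kaplan and Shelah [KpSh 993, §3]. For $G^\infty_A$ the result is due to Shelah [Sh 886] in the abelian case and to Gismatullin [Gi11] in general.

For 2-dependent $T$ the groups can depend on $A$ (Hempel [He16]). Still, if $M$ is a sufficiently saturated model and $b$ is finite, then $G^{00}_{Mb}=G^{00}_M\cap G^{00}_{Cb}$ for some $C\subseteq M$ of absolutely bounded size [Sh 886]. The strongest results we know are those of Chernikov and Hempel, [ChHe21] for $G^{00}$ and [ChHe24] for $G^\infty$. They assume that $T$ is $n$-dependent, $A_*=\emptyset$, and $\bar b=(b_1,\dots,b_{n-1})$ are finite tuples in *generic position* over a model $M$. Then for $*\in\{00,\infty\}$,

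$$G^*_{M\bar b}=G^*_{C\bar b}\cap\bigcap_l G^*_{M\cup\{b_i:\,i\ne l\}}\quad\text{for some }C\subseteq M\text{ with }|C|\le\beth_2(|T|).$$

One would like this over every set, for all tuples, and with $|C|\le|T|$. We prove the following.

1. For $n\le2$ this is true, with no hypothesis on the parameters (1.2).
2. For $n\ge3$ it is true when $\bar b$ is a *strong corner*, and for $G^\infty$ when $\bar b$ is just a *corner* (1.1, 1.2). Tuples in generic position form a strong corner. Independent realizations of commuting invariant types form a corner.
3. For $n\ge3$ it is false for arbitrary tuples, whatever bound is put on $|C|$. It can fail for *all* realizations of $n-1$ given types over a model as saturated as we like (2.2). So no notion of independence for which independent realizations always exist can serve as the hypothesis.
4. The bound $|T|$ on $|C|$ and the accompanying bound $2^{|T|}$ on the index are optimal (2.3).

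The case $n=1$ says that $(G:G^\infty_A)\le2^{|T|}$ for every $A$, however large $A_*$ is. This contains the theorem of [Sh 876]. We do not decide whether "strong" can be omitted in item 2 for $G^0$ and $G^{00}$.

Several ideas come from earlier work. We use thick sets as in [Gi11], and triangular arrays as in [ChHe21], [ChHe24]. Comparing two long products along an indiscernible sequence comes from [Sh 886] and [Gi11]. Claim 1.8, which removes saturation for $n=2$, is a relative of Neumann's lemma; for other such relatives see Conant and Hanson [CoHa21] and Hanson [Ha22].

## §1

Write $[R]=\{0,\dots,R-1\}$. Tuples of numbers are compared coordinatewise, and $\nu<\eta$ means $\nu\le\eta$ and $\nu\ne\eta$. Given an array $(y_{l,j}:1\le l\le m,\ j<R)$ and $\eta\in[R]^m$, put
$$y_\eta=(y_{1,\eta_1},\dots,y_{m,\eta_m}),\qquad y_{<\eta}=(y_{l,j}:1\le l\le m,\ j<\eta_l).$$

**1.1 Definition.** Let $\bar b=(b_1,\dots,b_m)$ be tuples of small length. Let $\Gamma_R$ be the type over $A\bar b$, in variables $(y_{l,j})$, which says that for each $\eta\in[R]^m$ the tuples $y_\eta$ and $\bar b$ have the same type over $A\cup y_{<\eta}$.

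1) $\bar b$ is a *corner* over $A$ if each $\Gamma_R$ extends to a global $A$-invariant type.

2) $\bar b$ is a *strong corner* over $A$ if every countable subset of each $\Gamma_R$ is realized in $A$.

A strong corner is a corner, since a type finitely satisfiable in $A$ has a global extension finitely satisfiable in $A$.

**1.2 Theorem.** *Let $T$ be $n$-dependent.*

*1) If $m=n-1$ and $\circledast$ below holds, then:*

- *$(\alpha)$ $(H:G^*_B)\le2^\theta$;*
- *$(\beta)$ $G^*_B=H\cap G^*_{A_*C\bar b}$ for some $C\subseteq A$ with $|C|\le\theta$;*
- *$(\gamma)$ if $*\ne\infty$, then $G^*_B$ is the intersection of $H$ with at most $\theta$ relatively $B$-definable sets,*

*where $\circledast$ is:*

- *(a) $*\in\{0,00,\infty\}$, $A\supseteq A_*$, $\bar b=(b_1,\dots,b_m)$, and $\theta$ is $|T|$ plus the length of $\bar b$;*
- *(b) $B=A\cup\bar b$, $A_l=A\cup\bigcup_{i\ne l}b_i$, and $H=\bigcap_{l=1}^mG^*_{A_l}$ (so $H=G$ if $m=0$);*
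- *(c) if $m\ge2$, then $\bar b$ is a corner over $A$, and a strong one if $*\ne\infty$.*

*2) If $m=n\ge2$ and $\circledast$ holds, then $G^*_B=H$.*

**1.3 Observation.** 1) Suppose $\bar b$ realizes $(p_1\otimes\dots\otimes p_m)|A$, where the $p_l$ are global $A$-invariant types and $p_l$ commutes with $p_i$ for $l\ne i$. Then $\bar b$ is a corner over $A$.

2) Suppose $A=A'\cup I_1\cup\dots\cup I_m$, each $I_l$ has order type $\omega_1$, and the sequences $I_l{}^\frown\langle b_l\rangle$ are mutually indiscernible over $A'$. Then $\bar b$ is a strong corner over $A$.

3) Suppose $M_0\prec\dots\prec M_m=M$, the $b_l$ are finite, and $\operatorname{tp}(b_l/S)$ is realized in $M_l$ whenever $S\subseteq M\cup b_1\cup\dots\cup b_{l-1}$ and $|S|\le|M_{l-1}|$. Then $\bar b$ is a strong corner over $M$.

Generic position asks for the situation in 3), with $S$ allowed to be larger.

*Proof.* 1) Over $A\bar b$, realize successively the columns $j=R-1,\dots,0$, using $p_l$ for $y_{l,j}$. This defines a global $A$-invariant type. It includes $\Gamma_R$ because different rows commute.

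2) Take the $b_{l,j}$ increasing in $I_l$, beyond the countably many members mentioned in the given formulas.

3) Let $S_0$ be the countable set of parameters from $M$ in the given formulas. For $l=m,\dots,1$, and within each row for $j=0,\dots,R-1$, choose $b_{l,j}\in M_l$ realizing the type of $b_l$ over $S_0\cup M_{l-1}\cup b_1\cup\dots\cup b_{l-1}$ and the tuples chosen earlier. Given $\eta$, replace $b_m,\dots,b_1$ in turn by $b_{m,\eta_m},\dots,b_{1,\eta_1}$. No step changes the type over $S_0\cup b_{<\eta}$. $\square_{1.3}$

**1.4 Notation.** For $N\ge2$, a subset $P$ of a group is *$N$-thick* if $P=P^{-1}$ and for any $g_1,\dots,g_N$ in the group there are $i<j$ with $g_i^{-1}g_j\in P$. It is *thick* if it is $N$-thick for some $N$.

Let $\hat P$ be the union of the conjugates of $P$. Let $|g|_P$ be the least $k$ with $g\in\hat P^k$, or $\infty$ if there is none. This length is subadditive, and invariant under inversion and conjugation.

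Let $\mathbf P^\infty_A$ be the family of thick, relatively $A$-definable subsets of $G$. For $*\ne\infty$, let $\mathbf P^*_A$ consist of those which include $G^*_A$. Put $X^*_A=\bigcap\mathbf P^*_A$, and let $Y^*_A$ be the union of the conjugates of $X^*_A$.

**1.5 Observation.** 1) $\mathbf P^*_A$ increases with $A$ and is closed under finite intersections. Finitely many left translates of a thick set cover $G$. If $\theta$ is infinite and $\mathbf Q$ is a family of at most $\theta$ thick sets, then any sequence of $(2^\theta)^+$ elements of $G$ has $g_\alpha^{-1}g_\beta\in\bigcap\mathbf Q$ for some $\alpha<\beta$.

2) $X^\infty_A$ is the set of all $u_0^{-1}u_1$, where $\langle u_i:i<\omega\rangle$ is an $A$-indiscernible sequence in $G$.

3) If $*\ne\infty$, then $X^*_A=Y^*_A=G^*_A$. In all cases
$$G^*_A=\bigcup_k(Y^*_A)^k,\qquad (Y^*_A)^k=\{g:|g|_P\le k\text{ for all }P\in\mathbf P^*_A\}.$$

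4) Suppose $*\ne\infty$, $\varphi$ is over $A$, and $\varphi(G;\bar b)\in\mathbf P^*_{A\bar b}$. Then there are countable $C\subseteq A$ and $\Sigma\subseteq\operatorname{tp}(\bar b/A)$ such that $G^*_{A_*C\bar b'}\subseteq\varphi(G;\bar b')$ for every $\bar b'$ realizing $\Sigma$.

*Proof.* 1) Use, respectively, Ramsey's theorem, a maximal set of elements whose quotients $g^{-1}g'$ lie outside the thick set, and the Erdős–Rado theorem.

2) The set $X$ of these quotients is symmetric, type definable over $A$, and included in every member of $\mathbf P^\infty_A$. A symmetric, relatively $A$-definable $P\supseteq X$ is thick. Otherwise Ramsey's theorem and compactness give an $A$-indiscernible sequence in $G$ with $u_0^{-1}u_1\notin P$. Hence $X=X^\infty_A$.

3) By 2), an $A$-invariant subgroup of bounded index includes $X^\infty_A$. By 1), the subgroup generated by $X^\infty_A$ has bounded index, so it is $G^\infty_A$. For $*\ne\infty$, every symmetric, relatively $A$-definable superset of $G^*_A$ is thick, by the proof of 2). The rest follows from normality and compactness.

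4) By compactness choose $P_s=\varphi_s(G;\bar b)\in\mathbf P^*_{A\bar b}$ for $s<\omega$, with $\varphi_0=\varphi$ and $P_{s+1}^2\subseteq P_s$. If $*=0$, take $\varphi_1=\varphi_2=\cdots$ to define a subgroup of finite index.

Each assertion "$P_s$ is $N_s$-thick" or "$P_{s+1}^2\subseteq P_s$" says that a formula holds of all tuples from $G$. So it follows from one formula of $\operatorname{tp}(\bar b/A)$. Let $\Sigma$ collect these formulas, and let $C$ collect the parameters of the $\varphi_s$.

If $\bar b'$ realizes $\Sigma$, then $\bigcap_s\varphi_s(G;\bar b')$ is a subgroup, of bounded index by 1). If $*=0$, it is relatively definable and of finite index. $\square_{1.5}$

We use $n$-dependence only through the following form of the Sauer–Shelah lemma.

**1.6 Fact** ([CPT19, Proposition 3.9]). *If $\varphi(x;y_1,\dots,y_n)$ is $n$-dependent, there are $\varepsilon>0$ and $r_0$ such that for $r\ge r_0$ and any array $(d_{l,j}:1\le l\le n,\ j<r)$, at most $2^{r^{n-\varepsilon}}$ subsets of $[r]^n$ have the form $\{\eta:\ \models\varphi(g;d_\eta)\}$.*

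Put $K(n,k)=2^{n+1}(k+1)$.

**1.7 Main Claim.** *Let $\varphi(x;y_1,\dots,y_n)$ be $n$-dependent, and fix $N$ and $k$. For large enough $R$ there are no array $(d_{l,j}:1\le l\le n,\ j<R)$ and elements $c_\eta\in G$ ($\eta\in[R]^n$) such that:*

- *(a) each $P_\eta=\varphi(G;d_\eta)$ is $N$-thick;*
- *(b) $|c_\eta|_{P_\nu}\le k$ whenever $\nu<\eta$;*
- *(c) $|c_\eta|_{P_\eta}>K(n,k)$.*

*Proof.* Suppose that they exist for arbitrarily large $R$. Let $K=K(n,k)$, and take $\varepsilon,r_0$ from 1.6.

$\circledast_1$ There are a group $\mathbf G$, $N$-thick sets $P_u\subseteq\mathbf G$ and elements $c_u\in\mathbf G$, for $u\in\mathbb Q^n$, with the following properties. We write $|\cdot|_v$ for $|\cdot|_{P_v}$.

- (i) $|c_u|_v\le k$ for $v<u$, and $|c_u|_u>K$.
- (ii) For $r\ge r_0$, there are at most $2^{r^{n-\varepsilon}}$ sets $\{j\in[r]^n:g\in P_j\}$ with $g\in\mathbf G$.
- (iii) If $w$ is a group word and $h\in\operatorname{Aut}(\mathbb Q,<)^n$, then
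$$w(c_{u_1},\dots,c_{u_t})\in P_v\iff w(c_{hu_1},\dots,c_{hu_t})\in P_{hv}.$$

[Why? These demands are first order in the language of groups with predicates $P_u$ and constants $c_u$. Finitely many of them mention only indices in $J^n$, for some finite $J\subseteq\mathbb Q$. Any $n$ order embeddings of $J$ into $[R]$ interpret these symbols in $G$ so that thickness, (i) and (ii) hold. Each instance of (iii) concerns a 2-colouring of some product $\binom{[R]}{s_1}\times\dots\times\binom{[R]}{s_n}$. For large $R$, the product Ramsey theorem gives embeddings on which these finitely many colourings are constant. Now apply compactness.]

Fix $r\ge r_0$, and let $k_s=2^s(k+1)-1$. So $k_0=k$ and $k_{s+1}=2k_s+1$.

$\circledast_2$ For $s\le n$ and $S\subseteq[r]^s$ there is a function $e_S:\mathbb Q^{n-s}\to\mathbf G$ such that:

- (i) $e_S(u)=w(c_{(x_1,u)},\dots,c_{(x_t,u)})$, where the word $w$ and the $x_i\in\mathbb Q^s$ do not depend on $u$;
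- (ii) for $j\in[r]^s$ and $v\le u$, the length $|e_S(u)|_{(j,v)}$ is $>K-k_s$ if $j\in S$ and $v=u$, and is $\le k_s$ otherwise.

[Why? Use induction on $s$. For $s=0$, let $e_S(u)$ be $1$ if $S$ is empty and $c_u$ otherwise.

Let $S\subseteq[r]^{s+1}$, and put $S_i=\{j:(j,i)\in S\}$. For $u\in\mathbb Q^{n-s-1}$ and $\bar t\in\mathbb Q^r$, put
$$\pi(\bar t)=e_{S_0}(t_0,u)\,e_{S_1}(t_1,u)\cdots e_{S_{r-1}}(t_{r-1},u).$$
Let $t^0_i=i$ and $t^+_i=i+\frac12$, and define $e_S(u)=\pi(\bar t^+)^{-1}\pi(\bar t^0)$. Clause (i) is clear.

For (ii), fix $z=(j,i,v)$ with $(j,i)\in[r]^{s+1}$ and $v\le u$. Let $\bar t'$ agree with $\bar t^+$ except that $t'_i=i$. For rational $\xi\in[0,1)$, let $\bar t(\xi)$ have entry $i$ in place $i$, and entry $i'+\xi$ in each place $i'\ne i$. By thickness there are $\xi<\xi'$ with $\pi(\bar t(\xi))^{-1}\pi(\bar t(\xi'))\in P_z$.

Some automorphism of $(\mathbb Q,<)$ fixes $i$ and carries $\bar t(\xi),\bar t(\xi')$ to $\bar t^0,\bar t'$. Applying it in coordinate $s+1$, we get from $\circledast_1$(iii) that $\pi(\bar t^0)^{-1}\pi(\bar t')\in P_z$. Now
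$$e_S(u)=\big(\pi(\bar t^+)^{-1}\pi(\bar t')\big)\big(\pi(\bar t')^{-1}\pi(\bar t^0)\big).$$
The second factor is in $P_z$. The first is conjugate to $e_{S_i}(i+\frac12,u)^{-1}e_{S_i}(i,u)$. Since $(i,v)<(i+\frac12,u)$, the induction hypothesis gives $|e_{S_i}(i+\frac12,u)|_z\le k_s$.

So each of $|e_S(u)|_z$ and $|e_{S_i}(i,u)|_z$ is at most the other plus $k_s+1$. The induction hypothesis for $e_{S_i}(i,u)$ now gives (ii).]

For $s=n$ we have elements $e_S\in\mathbf G$ for $S\subseteq[r]^n$. Put
$$Z(S,S')=\{j\in[r]^n:e_S^{-1}e_{S'}\in P_j\}.$$

$\circledast_3$ $Z(S,S')$ is disjoint from $S\triangle S'$.

[Why? If $j\in S\triangle S'$, then $|e_S^{-1}e_{S'}|_j>K-2k_n=2$.]

Choose $S,S'$ independently and uniformly at random, and let $\delta=N^{-2}$.

$\circledast_4$ With probability at least $\delta/2$, we have $|Z(S,S')|\ge\delta r^n/2$.

[Why? Fix $j$. Among $N$ independent random sets, some pair has $j$ in its $Z$, because $P_j$ is $N$-thick. So $j\in Z(S,S')$ with probability at least $\delta$. Hence $|Z(S,S')|$ has expectation at least $\delta r^n$, and it never exceeds $r^n$.]

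By $\circledast_1$(ii), $Z(S,S')$ takes at most $2^{r^{n-\varepsilon}}$ values. The set $S\triangle S'$ is uniformly distributed, so by $\circledast_3$ a value $Z$ is taken with probability at most $2^{-|Z|}$. Therefore
$$\delta/2\le2^{\,r^{n-\varepsilon}-\delta r^n/2},$$
which is false for large $r$. $\square_{1.7}$

The next two claims hold in every theory. They provide the arrays to which 1.7 will be applied.

**1.8 Claim.** *Let $A_*\subseteq A\subseteq B\cap D$. There is $\tau\in\operatorname{Aut}(\mathfrak C/A)$ such that*
$$Y^*_A\subseteq(Y^*_{\tau B})^2(Y^*_D)^2\quad\text{for each }*\in\{0,00,\infty\}.$$

*Proof.* Let $\Lambda=\operatorname{Aut}(\mathfrak C/A)$, and write $X$ for $X^\infty$. The first step is a known fact on partitions of groups, associated with Protasov.

$\circledast_1$ If $\Lambda=S_1\cup\dots\cup S_t$, then $\Lambda=ES_i^{-1}S_i$ for some $i$ and some finite $E$.

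[Why? We show by induction on $t$ that if $\Lambda=\bigcup_{i\le t}S_iE$ with $E$ finite, then $\Lambda=S_i^{-1}S_iE'$ for some $i$ and some finite $E'$. Taking inverses then finishes the proof. If $S_t^{-1}S_tE=\Lambda$, we are done. Otherwise take $g\notin S_t^{-1}S_tE$. Then $S_tg$ misses $S_tE$, so $S_tg\subseteq\bigcup_{i<t}S_iE$. Hence $\Lambda=\bigcup_{i<t}S_i(E\cup Eg^{-1}E)$.]

$\circledast_2$ If $P,Q$ are thick and relatively definable, and $z_1,\dots,z_t\in X_A$, then some $\sigma\in\Lambda$ satisfies $\sigma z_i\in\sigma(P)Q^2$ for all $i$.

[Why? Suppose not, and let $G=FQ$ with $F$ finite. Then the finitely many sets
$$S_{i,f}=\{\sigma\in\Lambda:\sigma z_i\in fQ\setminus\sigma(P)Q^2\}\qquad(i\le t,\ f\in F)$$
cover $\Lambda$. By $\circledast_1$, one of them, say $S=S_{i,f}$, satisfies $\Lambda=ES^{-1}S$ with $E$ finite.

The set $P'=\bigcap_{e\in E}e(P)$ is thick. Write $z_i=u_0^{-1}u_1$ as in 1.5(2). Some $u_s^{-1}u_{s'}$ with $s<s'$ lies in $P'$. By indiscernibility, $\gamma z_i\in P'$ for some $\gamma\in\Lambda$.

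Write $\gamma=e\sigma^{-1}\sigma'$ with $e\in E$ and $\sigma,\sigma'\in S$. Then $\sigma'z_i\in\sigma(P)$. Both $\sigma z_i$ and $\sigma'z_i$ lie in $fQ$, so $\sigma z_i\in(\sigma'z_i)Q^2\subseteq\sigma(P)Q^2$. This contradicts $\sigma\in S$.]

$\circledast_3$ For some $\tau\in\Lambda$ we have $X_A\subseteq X_{\tau B}^2X_D^2$.

[Why? Let $Z\subseteq X_A$ be maximal such that $z'z^{-1}\notin X_B$ for distinct $z,z'\in Z$. Then $X_A\subseteq X_BZ$, and $Z$ is small by 1.5(1).

Consider the following conditions on a copy $D'$ of $D$: that $D'\equiv_AD$, and that $z\in P\,\psi(G;D')^2$ whenever $z\in Z$, $P\in\mathbf P^\infty_B$ and $\psi(G;D)\in\mathbf P^\infty_D$. They form a type. It is finitely satisfiable by 1.5(1) and $\circledast_2$, taking $D'=\sigma^{-1}D$.

If $D'$ realizes it, then $Z\subseteq X_BX_{D'}^2$ by compactness. So $X_A\subseteq X_B^2X_{D'}^2$. Now apply any $\tau\in\Lambda$ with $\tau D'=D$.]

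For $*=\infty$ the claim follows by taking conjugates.

For $*\ne\infty$, let $L=G^*_{\tau B}G^*_D$. We must show that $G^*_A\subseteq L$. The group $L$ is type definable and includes $G^\infty_A$ by $\circledast_3$. Being a union of cosets of $G^\infty_A$, it has boundedly many images under $\Lambda$. Their intersection is type definable over $A$ and has bounded index. So $G^{00}_A\subseteq L$.

If $*=0$, then by compactness $L$ is an intersection of products of two normal, relatively definable subgroups of finite index. Each such product $L'$ is relatively definable and includes $G^\infty_A$. So $L'$ has boundedly many images under $\Lambda$, hence finitely many by compactness. Their intersection is relatively $A$-definable and of finite index. So $G^0_A\subseteq L'$. $\square_{1.8}$

**1.9 Claim.** *Assume $\circledast$ of 1.2 with $m\ge2$, and let $k\ge1$ and $R<\omega$. Suppose we are given finitely many elements $c_i\in\bigcap_l(Y^*_{A_l})^k$, and finitely many formulas $\varphi_{i'}$ over $A$ with $\varphi_{i'}(G;\bar b)\in\mathbf P^*_B$. Then there are an array $(b_{l,j}:1\le l\le m,\ j<R)$ and $\tau_\eta\in\operatorname{Aut}(\mathfrak C/A)$, for $\eta\in[R]^m$, such that $\tau_\eta\bar b=b_\eta$ and*
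$$|\tau_\eta c_i|_{\varphi_{i'}(G;b_\nu)}\le k\quad\text{for all }i,i'\text{ and all }\nu<\eta.$$

*Proof.* Given an array and $\nu<\eta$, let $b_{\nu,\eta}$ be the tuple whose $l$-th entry is $b_l$ if $\nu_l=\eta_l$, and $b_{l,\nu_l}$ otherwise. Define $y_{\nu,\eta}$ in the same way from the variables.

If the array realizes $\Gamma_R$, choose $\tau_\eta$ fixing $A\cup b_{<\eta}$ and carrying $\bar b$ to $b_\eta$. Then $\tau_\eta b_{\nu,\eta}=b_\nu$. In particular $b_{\nu,\eta}\equiv_A\bar b$. So it suffices to realize $\Gamma_R$ in such a way that

$(\dagger)$ $\ |c_i|_{\varphi_{i'}(G;b_{\nu,\eta})}\le k$ for all $i,i'$ and all $\nu<\eta$.

*Case 1: $*=\infty$.* For each $i$ and $l$, use 1.5(2) to choose $k$ sequences, indiscernible over $A_l$, which witness $c_i\in(Y^\infty_{A_l})^k$. Take a global $A$-invariant extension of $\Gamma_R$, and let the array $D$ realize its restriction to $B$ and all these sequences. By invariance, the sequences chosen for $l$ remain indiscernible over $A_lD$. So $c_i\in(Y^\infty_{A_lD})^k$.

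Given $\nu<\eta$, take $l$ with $\nu_l<\eta_l$. Then $b_{\nu,\eta}$ lies in $A_lD$. The set $\varphi_{i'}(G;b_{\nu,\eta})$ is thick because $b_{\nu,\eta}\equiv_A\bar b$, so it belongs to $\mathbf P^\infty_{A_lD}$. This gives $(\dagger)$.

*Case 2: $*\ne\infty$.* Take a countable $\Sigma$ as in 1.5(4) which works for all the $\varphi_{i'}$. Some countable $\Gamma'\subseteq\Gamma_R$ implies $\Sigma(y_{\nu,\eta})$ for all $\nu<\eta$.

Realize in $A$ the union of $\Gamma'$ with any finite part of $\Gamma_R$. For this realization, each $b_{\nu,\eta}$ lies in some $A_l$. So $c_i\in G^*_{A_l}\subseteq\varphi_{i'}(G;b_{\nu,\eta})$. By compactness, $\Gamma_R$ is consistent with all the formulas $\varphi_{i'}(c_i;y_{\nu,\eta})$ together. This gives $(\dagger)$. $\square_{1.9}$

*Proof of 1.2.* We omit the superscript $*$ on $\mathbf P$ and $Y$. For $k\ge1$, put $Z_k=\bigcap_lY_{A_l}^k$, which is $G$ if $m=0$. So $H=\bigcup_kZ_k$. Clearly $G^*_B\subseteq H$.

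1) Let $K'=K(n,3k)+2k$. The main point is:

$\boxtimes$ For each $k\ge1$ there is $\mathbf Q_k\subseteq\mathbf P_B$ of cardinality at most $\theta$ such that $Z_k\cap\bigcap_{Q\in\mathbf Q_k}\hat Q^k\subseteq Y_B^{K'}$.

Suppose not. By 1.5(3) we can choose, by induction on $\alpha<\theta^+$, elements $c_\alpha\in Z_k$ and sets $P_\alpha\in\mathbf P_B$ such that
$$|c_\alpha|_{P_\beta}\le k\ \text{ for }\beta<\alpha,\qquad|c_\alpha|_{P_\alpha}>K'.$$
Each $P_\alpha$ is $N_\alpha$-thick for some $N_\alpha$, and equals $\varphi_\alpha(G;a_\alpha,\bar b)$ for some finite $a_\alpha$ from $A$. There are at most $\theta$ pairs $(\varphi_\alpha,N_\alpha)$. Passing to a subsequence, we may assume that this pair is a fixed $(\varphi,N)$ for all $\alpha<\omega$.

The formula $\varphi(x;y_0,y_1,\dots,y_m)$ has $n$ blocks of parameters. For each $R$ we construct an array forbidden by 1.7, with $3k$ in place of $k$.

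*Case 1: $n=1$.* The $a_i$ and $c_i$ for $i<R$ already form such an array.

*Case 2: $n=2$.* Here $Z_k=Y_A^k$. By induction on $j<R$, apply 1.8 with $D_j=A\cup\bigcup_{j'<j}\tau_{j'}B$ to choose $\tau_j$. Sets closed under conjugation commute with each other, so
$$Y_A^k\subseteq Y_{\tau_jB}^{2k}\,Y_{D_j}^{2k}.$$
Since $\tau_jc_i\in Y_A^k$, we can write $\tau_jc_i=h_{i,j}c_{(i,j)}$ with $h_{i,j}\in Y_{\tau_jB}^{2k}$ and $c_{(i,j)}\in Y_{D_j}^{2k}$. Let
$$P_{(i,j)}=\tau_jP_i=\varphi(G;a_i,\tau_jb_1)\in\mathbf P_{\tau_jB}.$$
The length of $c_{(i,j)}$ with respect to $P_{(i',j')}$ is:

- at most $2k$ if $j'<j$, because then $P_{(i',j')}\in\mathbf P_{D_j}$;
- at most $k+2k$ if $j'=j$ and $i'<i$;
- greater than $K'-2k=K(n,3k)$ if $(i',j')=(i,j)$.

*Case 3: $n\ge3$.* Apply 1.9 to the elements $c_i$ and the formulas $\varphi(x;a_i,\bar y)$, for $i<R$. Let
$$c_{(i,\eta)}=\tau_\eta c_i,\qquad P_{(i,\eta)}=\tau_\eta P_i=\varphi(G;a_i,b_\eta).$$
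Suppose $(i',\nu)<(i,\eta)$. If $\nu<\eta$, clause 1.7(b) holds by 1.9. If $\nu=\eta$, it holds by the choice of $c_i$. Clauses (a) and (c) hold because $\tau_\eta$ is an automorphism.

This proves $\boxtimes$. Let $\mathbf Q=\bigcup_k\mathbf Q_k$. Then $H\cap\bigcap\mathbf Q\subseteq G^*_B$. This gives $(\gamma)$, and it gives $(\alpha)$ by 1.5(1).

For $(\beta)$, choose $C\subseteq A$ with $|C|\le\theta$ and $\mathbf Q\subseteq\mathbf P_{A_*C\bar b}$, using 1.5(4) if $*\ne\infty$. If $g\in H\cap G^*_{A_*C\bar b}$, then $g\in Z_k\cap Y_{A_*C\bar b}^k$ for some $k\ge1$. So $g\in G^*_B$ by $\boxtimes$. The reverse inclusion is clear.

2) Suppose that $c\in Z_k$ and $|c|_P>K(n,k)$ for some $P=\varphi(G;a,\bar b)\in\mathbf P_B$. For each $R$, apply 1.9 to $c$ and this formula. The elements $\tau_\eta c$ and the sets $\varphi(G;a,b_\eta)$ contradict 1.7, where $a$ is counted in the first block. So $Z_k\subseteq Y_B^{K(n,k)}$ for every $k$, and $H=G^*_B$. $\square_{1.2}$

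## §2

Fix $n\ge2$, put $m=n-1$, and let $\theta$ be a cardinal, possibly $0$. For $w\subseteq\theta$, let $\mathbf K_w$ be the class of three-sorted structures consisting of:

- (a) a meet tree $(E,\wedge)$, with pairwise disjoint sets $U_1,\dots,U_m$ of maximal elements, which we call *coloured*;
- (b) a set $W$, with functions $f_\alpha:W\to E$ for $\alpha\in w$;
- (c) an $\mathbb F_2$-vector space $V$, with a map $\rho:V\times E^m\to\mathbb F_2$ linear in the first argument, given by the relation "$\rho=1$".

For a set $S$, let $E_S$ be the tree part of the substructure generated by $S$.

**2.1 Claim.** *1) There is a complete theory $T_{n,\theta}$ with elimination of quantifiers such that the substructures of its models are exactly the members of $\mathbf K_\theta$.*

*2) $T_{n,\theta}$ is $n$-dependent.*

*3) For $G=(V,+)$, $A_*=\emptyset$ and each $*$, we have*
$$G^*_S=\{x\in V:\rho(x,y)=0\text{ for all }y\in E_S^m\}.$$

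*4) In the notation of 1.2, let $\Omega=E_B^m\setminus\bigcup_lE_{A_l}^m$. Then $(H:G^*_B)=2^{|\Omega|}$. Moreover, for $C\subseteq A$, we have $G^*_B=H\cap G^*_{C\bar b}$ if and only if $\Omega\subseteq E_{C\bar b}^m$.*

*Proof.* 1) First let $w$ be finite. The closure under meets of $t$ points of a tree has at most $2t$ points. So $\mathbf K_w$ is uniformly locally finite.

Its finite members have amalgamation. A finite tree $E_i\supseteq E_0$, for $i=1,2$, arises by inserting points on the edges of $E_0$ or below its root, and then attaching subtrees. Insert the points of both trees, on each edge those of $E_1$ first, and attach all the subtrees disjointly. If $E_0$ is empty, join the two trees over a new root. Coloured points remain maximal.

Amalgamate the sets $W_i$ disjointly, and let $V=V_1\oplus_{V_0}V_2$. For $y\in E^m$, the functional $\rho(\cdot,y)$ is prescribed on both $V_1$ and $V_2$ only when $y\in E_0^m$, and then the prescriptions agree on $V_0$. So it always extends to $V$.

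Thus $\mathbf K_w$ has a Fraïssé limit, which eliminates quantifiers. For finite $w\subseteq w'$, the reduct of the limit for $w'$ has the extension property for $\mathbf K_w$: amalgamate in $\mathbf K_w$, and then define the missing functions arbitrarily on the new points. So the theories of these limits cohere. Let $T_{n,\theta}$ be their union.

2) Fix a finite $w$. A structure generated by $t$ elements has $|E|=O(t)$, $|W|\le t$ and $\dim V\le t$. To specify it with its generators takes $O(t\cdot t^m)$ bits for $\rho$, and $O(t^2)$ bits for everything else. Hence there are $2^{O(t^n)}$ types of $t$-tuples in this sublanguage.

Suppose some formula were not $n$-dependent. Fix a shattered box of side $r$, and choose $r$ values of $x$ in all possible ways. This gives $2^{r^{n+1}}$ types of tuples of length $O(r)$, a contradiction.

3) Call the right side $V'$. Clearly $G^0_S\subseteq V'$. Take $u_0,u_1,\ldots\in V'$ linearly independent over the span of $S\cap V$. By elimination of quantifiers they are indiscernible over $S$, and every $x\in V'$ outside that span has the type of $u_1-u_0$ over $S$. Such elements $x$ generate $V'$. So $V'\subseteq G^\infty_S$, by 1.5.

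4) Use 3), and the fact that every function $E_B^m\to\mathbb F_2$ is the restriction of some $\rho(x,\cdot)$. $\square_{2.1}$

**2.2 Claim.** *Let $n\ge3$, let $T=T_{n,0}$, which is countable and $n$-dependent, and let $G=V$. For every regular $\lambda>\aleph_0$ there are a $\lambda$-saturated model $M$ and complete types $p_1,\dots,p_m$ over $M$ with the following property. For any realizations $b_l$ of $p_l$, and each $*$, taking $A=M$ we have:*

- *$(\alpha)$ $(H:G^*_{M\bar b})\ge2^\lambda$;*
- *$(\beta)$ $G^*_{M\bar b}\ne H\cap G^*_{C\bar b}$ for every $C\subseteq M$ with $|C|<\lambda$.*

*Proof.* Choose an increasing elementary chain $\langle M_\xi:\xi<\lambda\rangle$, with $M_{\xi+1}$ realizing all types over $M_\xi$. At the same time choose uncoloured nodes $t_\xi\in M_{\xi+1}$ such that $t_\xi$ is above all earlier $t_\zeta$, and no element of $M_\xi$ is $\ge t_\xi$. This is possible by compactness, since a new maximal element can be attached at any uncoloured node.

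The union $M$ is $\lambda$-saturated, and no element of $M$ is above all the $t_\xi$.

For $l=1,2$, let $p_l$ contain $U_l(y)$ and all the formulas $y>t_\xi$. For $l\ge3$, let $p_l$ be a type not realized in $M$ which contains $U_l(y)$ and $\neg(y\ge t_0)$. Given realizations $b_l$, put $e=b_1\wedge b_2$.

$\circledast_1$ $e\notin E_{A_1}\cup E_{A_2}$.

[Why? The node $e$ is above all the $t_\xi$. It differs from $b_1$ and $b_2$, which are distinct maximal elements. A member of $E_{A_1}$ is a meet of generators from $A_1$, and $b_2$ is the only such generator above all the $t_\xi$. The argument for $A_2$ is symmetric.]

$\circledast_2$ $b_l\notin E_{A_l}$ for $l\ge3$.

[Why? The node $b_l$ is maximal and does not belong to $A_l$.]

So $(a,e,b_3,\dots,b_m)\in\Omega$ for every node $a$ of $M$. There are at least $\lambda$ such nodes, while $|E_{C\bar b}|<\lambda$ when $|C|<\lambda$. Now apply 2.1(4). $\square_{2.2}$

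In particular, clause (c) of 1.2 cannot be replaced by independence over a model in the sense of coheirs or of non-forking.

**2.3 Claim.** *For every $n\ge1$ and every infinite $\theta$ there is an instance of 1.2(1), with $|T|=\theta$ and $\bar b$ finite, in which $(H:G^*_B)=2^\theta$ for each $*$. For $n\ge2$ we can have in addition that every $C$ as in 1.2(1)$(\beta)$ has cardinality at least $\theta$.*

*Proof.* For $n=1$, take the group $\mathbb F_2^\theta$ with predicates for the kernels of the coordinate maps. Its theory is stable, and these kernels intersect in a subgroup of index $2^\theta$.

For $n\ge2$, take $T=T_{n,\theta}$ and $G=V$. Embed in $\mathfrak C$ the following member of $\mathbf K_\theta$, which has no coloured points and has zero vector space.

- Its sort $W$ is $\{q_{l,\xi}:1\le l\le m,\ \xi\le\omega_1\}$.
- For each $l$ and each $\alpha<\theta$, its tree has an increasing chain $\langle s^\alpha_{l,\xi}:\xi\le\omega_1\rangle$ with a further node $a^\alpha_l$ on top. Different chains meet at a common root.
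- $f_\alpha(q_{l,\xi})$ is a new maximal node attached at $s^\alpha_{l,\xi}$.

Let $b_l=q_{l,\omega_1}$, and let $A$ consist of all the $a^\alpha_l$ and all the $q_{l,\xi}$ with $\xi<\omega_1$. By elimination of quantifiers, the sequences $\langle q_{l,\xi}:\xi\le\omega_1\rangle$ are mutually indiscernible over the $a^\alpha_l$. So $\bar b$ is a strong corner over $A$, by 1.3(2).

For $S\subseteq B$, the node $s^\alpha_{l,\omega_1}=a^\alpha_l\wedge f_\alpha(b_l)$ lies in $E_S$ exactly when $S$ contains both $a^\alpha_l$ and $b_l$. Hence the $\theta$ tuples $(s^\alpha_{1,\omega_1},\dots,s^\alpha_{m,\omega_1})$ belong to $\Omega$. They all lie in $E_{C\bar b}^m$ only if $C$ contains every $a^\alpha_l$. Now apply 2.1(4), and use 1.2 for the upper bound on the index. $\square_{2.3}$
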